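\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tL}{\widetilde{\Lambda}}

\title{Constructing entire minimal graphs by reflecting planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsai, Tsui, Wan and Wang found explicit entire minimal graphs of odd dimension $n\geq 3$ and codimension $m\geq 2$, each swept out by a family of $(n-1)$-planes. We give a short proof of their theorem. Each graph is invariant under the reflection across any one of its planes, and this forces its mean curvature to vanish. Existence reduces to the group law of a matrix exponential, and the same argument gives the whole family without any Grassmannian geometry. The associated entire special Lagrangian graphs come from a single determinant.
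\end{abstract}

\maketitle

\section{Introduction}

Bernstein's problem asks which minimal graphs can be defined over all of $\R^n$. In codimension one, non-affine examples first occur for $n=8$, by the work of Bombieri, De~Giorgi and Giusti \cite{BDG}. In higher codimension, holomorphic maps supply many examples of even dimension. Tsai, Tsui, Wan and Wang \cite{TTWW} constructed a large explicit family in odd dimensions, by reducing the minimal surface system to the geodesic equation of a Grassmannian and solving that equation. The purpose of this note is to obtain their family from a reflection symmetry. The four theorems below are theirs, apart from minor extensions that we point out.

\begin{definition}
Let $\Omega\subset\R^n$ be a domain. The graph of a $C^2$ map $f\colon\Omega\to\R^m$ is \emph{minimal} if its mean curvature vector $H$ is zero, and \emph{entire} if $\Omega=\R^n$.
\end{definition}

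We use the standard form of the minimal surface system (see \cite{LO}).

\begin{proposition}\label{prop:basic}
Let $g_{ij}=\delta_{ij}+\langle\partial_if,\partial_jf\rangle$, with inverse $g^{ij}$. The graph of $f$ is minimal if and only if
\begin{equation}\label{eq:mss}
g^{ij}\,\partial_i\partial_jf=0 .
\end{equation}
\end{proposition}

Points of $\R^n$ are written $(x,t)$ with $x\in\R^{n-1}$, and points of $\R^{n+m}$ are written $(x,t,y)$ with $y\in\R^m$.

\begin{definition}[\cite{TTWW}]
A map $f$ satisfies the \emph{evolving-plane ansatz} if
\begin{equation}\label{eq:form}
f(x,t)=Z(t)^\top x
\end{equation}
for a curve $Z(t)$ of $(n-1)\times m$ matrices, the \emph{slope matrix}.
\end{definition}

\begin{theorem}\label{thm:reduction}
A $C^2$ map of the form \eqref{eq:form} on a domain $\Omega\subset\R^n$ solves \eqref{eq:mss} if and only if
\begin{equation}\label{eq:ode}
E(Z):=\ddot Z-2\dot ZZ^\top(I+ZZ^\top)^{-1}\dot Z=0
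\end{equation}
on the projection of $\Omega$ to the $t$-axis.
\end{theorem}

Equation \eqref{eq:ode} is Wong's equation \cite{Wong} for geodesics of the Grassmannian, although we shall not need this fact.

\begin{notation}
Let $0\leq r\leq\min(n-1,m)$, and let $\Lambda=\diag(\lambda_1,\ldots,\lambda_r)$ with $\lambda_j\in\R$. Put
\[
\tL=\begin{bmatrix}\Lambda&0\\0&0\end{bmatrix},\qquad
S(t)=\begin{bmatrix}\sin(\Lambda t)&0\\0&0\end{bmatrix},\qquad
C(t)=\begin{bmatrix}\cos(\Lambda t)&0\\0&I_{m-r}\end{bmatrix},
\]
where $\tL$ and $S$ are $(n-1)\times m$ and $C$ is $m\times m$. For a real $(n-1)\times m$ matrix $B$, put
\[
M=(I+B^\top B)^{-1/2},\qquad N=(I+BB^\top)^{-1/2}.
\]
\end{notation}

\begin{theorem}\label{thm:entireODE}
Assume that
\begin{equation}\label{eq:pos}
\det\bigl(C(t)+B^\top S(t)\bigr)>0\quad\text{for all }t\in\R .
\end{equation}
Then the unique solution of \eqref{eq:ode} with $Z(0)=-B$ and $\dot Z(0)=N^{-1}\tL M^{-1}$ is defined on all of $\R$. It is
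\begin{equation}\label{eq:Z}
Z=N\,(S-BC)\,(C+B^\top S)^{-1}M^{-1}.
\end{equation}
\end{theorem}

The main result is the following existence theorem. It is stated in \cite{TTWW} for odd $n$, but the parity plays no role.

\begin{theorem}\label{thm:exist}
For all $n\geq3$ and $m\geq2$, the system \eqref{eq:mss} has explicit non-affine entire solutions $f\colon\R^n\to\R^m$ of the form \eqref{eq:form}. More precisely:
\begin{enumerate}
\item[(a)] Let $2\leq d\leq\min(n-1,m)$, and let $A\neq0$ be a skew-symmetric $d\times d$ matrix. With $x'=(x^1,\ldots,x^d)$, the map $f(x,t)=(e^{tA}x',0)$ is such a solution.
\item[(b)] Let $\Lambda=\diag(\mu_1I_{d_1},\ldots,\mu_\ell I_{d_\ell})\neq0$. Suppose that the upper left $r\times r$ block of $B$ is $\diag(B_1,\ldots,B_\ell)$, where each $B_i$ is a $d_i\times d_i$ matrix without real eigenvalues. Then \eqref{eq:pos} holds, and \eqref{eq:Z} is the slope matrix of such a solution.
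\end{enumerate}
\end{theorem}

Part (b) contains the family constructed in \cite[Section 5]{TTWW}. We single out (a) because it can be checked at sight.

\begin{example}
For $n=3$ and $m=2$, part (a) gives the graph $y=e^{it}x$ in $\mathbb{C}\times\R\times\mathbb{C}$. Up to a shift in $t$, this is the basic example of \cite{TTWW}. The isometry
\[
(x,t,y)\longmapsto(e^{-is}y,\ 2s-t,\ e^{is}x)
\]
preserves the graph, fixes its slice $t=s$ pointwise, and reverses every vector perpendicular to that slice. Hence $H=-H$ along the slice.
\end{example}

The last theorem concerns special Lagrangian graphs \cite{HL}. Recall that the \emph{phase} of the graph of $\nabla F$ is $\theta=\sum_j\arctan\kappa_j$, where the $\kappa_j$ are the eigenvalues of $\Hess F$. The graph is special Lagrangian when $\theta$ is constant. The ``if'' part below is the statement of \cite{TTWW}; the converse comes out of the same formula.

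\begin{theorem}\label{thm:SL}
Let $Z\colon\R\to\R^{(n-1)\times m}$ be $C^2$, and let $F(x,t,u)=x^\top Z(t)u$ on $\R^n\times\R^m$. The graph of $\nabla F$ is an entire special Lagrangian graph of phase zero in $\mathbb{C}^{n+m}$ if and only if $Z$ solves \eqref{eq:ode}.
\end{theorem}

The proofs in \cite{TTWW} proceed as follows. Theorem \ref{thm:reduction} is obtained by a cofactor expansion. Theorem \ref{thm:entireODE} is obtained by constructing horizontal geodesics in a Stiefel manifold and transporting the geodesic equation to an affine chart, and the existence theorem is deduced from these two. Theorem \ref{thm:SL} rests on austere submanifolds and the conormal bundle theorem of Harvey and Lawson.

The graphs are generalized helicoids in the sense of Barbosa--Dajczer--Jorge \cite{BDJ} and Bryant \cite{Bryant}, so their minimality is classical once they are recognized as such. The sequel \cite{TTWW2} takes this point of view. It checks minimality from the induced metric and the second derivatives of a parametrization, and it shows that the determinant condition is also necessary for a generalized helicoid to be an entire graph.

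Here one symmetry lemma proves both Theorem \ref{thm:entireODE} and Theorem \ref{thm:exist}, and no metric or second derivative of the explicit solutions is computed. The bare existence statement, Theorem \ref{thm:exist}(a), needs no ordinary differential equation, determinant or matrix square root.

Deducing minimality from a symmetry is an old idea, familiar for the helicoid in $\R^3$. It underlies the weakly reflective submanifolds of Ikawa--Sakai--Tasaki \cite{IST} and the helicoidal hypersurfaces of Choe--Hoppe \cite{CH}; see also Gorodski \cite{Gor}. Lemma \ref{lem:reflect} is an instance of it, and only its use for the present problem is our contribution. The orthogonal substitution in Section \ref{sec:ODE} is taken from \cite{TTWW}. Potentials that are quadratic in all variables but one, as in Section \ref{sec:SL}, are also treated by direct computation in \cite{TTW,FLW}.

\subsection{Scope of the Paper}
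The proofs use only linear algebra, the definition of mean curvature, and uniqueness for ordinary differential equations.
\begin{itemize}
\item Section \ref{sec:ansatz} proves Proposition \ref{prop:basic} and Theorem \ref{thm:reduction}.
\item Section \ref{sec:reflect} contains the reflection lemma.
\item Sections \ref{sec:ODE} and \ref{sec:exist} apply it to prove Theorems \ref{thm:entireODE} and \ref{thm:exist}.
\item Section \ref{sec:SL}, which is independent of the others, proves Theorem \ref{thm:SL}.
\end{itemize}

\section{The Evolving-Plane Ansatz and the Slope Equation}\label{sec:ansatz}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
The vector $H$ is the normal component of the vertical vector $(0,g^{ij}\partial_i\partial_jf)$, and a vertical vector is tangent to a graph only if it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
The rows of $Z$ are difference quotients of $f$ in $x$, so $Z$ is $C^2$. For $i,j\leq n-1$ we have $g(\partial_i,\partial_j)=(I+ZZ^\top)_{ij}$ and $g(\partial_i,\partial_t)=(Z\dot Z^\top x)_i$. Thus
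\[
T=\partial_t-\sum_{i=1}^{n-1}a^i\partial_i,\qquad a=(I+ZZ^\top)^{-1}Z\dot Z^\top x,
\]
is $g$-orthogonal to $\partial_1,\ldots,\partial_{n-1}$. Since $f$ is linear in $x$, its Euclidean Hessian vanishes on the span of these vectors. The $g$-trace of $\Hess f$ is therefore
\[
\frac{\Hess f(T,T)}{g(T,T)}=\frac{\ddot Z^\top x-2\dot Z^\top a}{g(T,T)}=\frac{E(Z)^\top x}{g(T,T)} .
\]
For fixed $t$, this vanishes on a nonempty open set of $x$ if and only if $E(Z)=0$.
\end{proof}

\section{Reflection across the planes}\label{sec:reflect}

The \emph{reflection} across a linear subspace is the orthogonal map equal to $+1$ on the subspace and to $-1$ on its orthogonal complement. Given a smooth slope matrix $Z(t)$, $t\in\R$, let
\[
\Pi_t=\{(x,y)\in\R^{n-1}\times\R^m: y=Z(t)^\top x\},
\]
and let $R_t$ be the reflection across $\Pi_t$.

\begin{lemma}\label{lem:reflect}
If $R_s\Pi_t=\Pi_{2s-t}$ for all $s,t\in\R$, then the graph $\Gamma$ of $f=Z(t)^\top x$ is minimal.
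\end{lemma}

\begin{proof}
Write $p=(x,y)$, so that $\Gamma=\{(p,t):p\in\Pi_t\}$. By hypothesis, the isometry $\sigma(p,t)=(R_sp,2s-t)$ preserves $\Gamma$. It fixes each point $q$ of the slice $\Pi_s\times\{s\}$, so $d\sigma\,H(q)=H(q)$. On the other hand, the slice lies in $\Gamma$, so $H(q)$ is perpendicular to it, and therefore $d\sigma\,H(q)=-H(q)$. Thus $H(q)=0$. Every point of $\Gamma$ lies on some slice.
\end{proof}

\section{Proof of Theorem \ref{thm:entireODE}}\label{sec:ODE}

By \eqref{eq:pos}, formula \eqref{eq:Z} defines a smooth curve $Z$ on $\R$. Transposing it, we see that the plane $\Pi_t$ has the equation $(C+S^\top B)My=(S^\top-CB^\top)Nx$. That is,
\begin{equation}\label{eq:planes}
C\eta=S^\top\xi,\qquad\text{where}\quad \xi=Nx-BMy,\quad \eta=B^\top Nx+My .
\end{equation}
The coordinates $(\xi,\eta)$ are orthonormal, because the cross terms cancel in
\[
|\xi|^2+|\eta|^2=x^\top N(I+BB^\top)Nx+y^\top M(I+B^\top B)My=|x|^2+|y|^2 .
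\]
In components, \eqref{eq:planes} reads
\[
\eta_j\cos(\lambda_jt)=\xi_j\sin(\lambda_jt)\quad(j\leq r),\qquad \eta_j=0\quad(j>r).
\]
So $\Pi_t$ is the product of the lines of angle $\lambda_jt$ in the $(\xi_j,\eta_j)$-planes, $j\leq r$, and a subspace of the remaining coordinates that does not depend on $t$. In a plane, reflection across the line of angle $\lambda s$ takes the line of angle $\lambda t$ to the line of angle $\lambda(2s-t)$. Hence $R_s\Pi_t=\Pi_{2s-t}$. The graph is minimal by Lemma \ref{lem:reflect}, and so $Z$ solves \eqref{eq:ode} by Proposition \ref{prop:basic} and Theorem \ref{thm:reduction}.

It remains to read off the initial values. From $C=I+O(t^2)$ and $S=t\tL+O(t^3)$ we get
\[
Z(t)=N\bigl(-B+t(I+BB^\top)\tL\bigr)M^{-1}+O(t^2)=-NBM^{-1}+t\,N^{-1}\tL M^{-1}+O(t^2).
\]
Finally, $\varphi(BB^\top)B=B\varphi(B^\top B)$ for every polynomial $\varphi$. Choosing $\varphi(\tau)$ equal to $(1+\tau)^{-1/2}$ at the eigenvalues of $BB^\top$ and $B^\top B$ gives $NB=BM$, so $Z(0)=-B$. The solution is unique because \eqref{eq:ode} expresses $\ddot Z$ as a smooth function of $(Z,\dot Z)$. \qed

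\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

(a) Split $x=(x',x'')$ and $y=(y',y'')$ with $x',y'\in\R^d$. The map
\[
(x',x'',y',y'')\longmapsto(e^{-sA}y',\,x'',\,e^{sA}x',\,-y'')
\]
is an orthogonal involution with fixed space $\Pi_s$, so it is $R_s$. It sends the point $(x',x'',e^{tA}x',0)$ of $\Pi_t$ to $(e^{(t-s)A}x',x'',e^{sA}x',0)$. This point lies in $\Pi_{2s-t}$, since
\[
e^{(2s-t)A}e^{(t-s)A}=e^{sA}.
\]
The graph is minimal by Lemma \ref{lem:reflect}, and $f$ is not affine since $A\neq0$. The choice $d=2$ is allowed for all $n\geq3$ and $m\geq2$, which proves the first assertion of the theorem.

(b) The last $m-r$ columns of $C+B^\top S$ are those of the identity matrix, so
\[
\det(C+B^\top S)=\prod_{i=1}^\ell\det\bigl(\cos(\mu_it)I+\sin(\mu_it)B_i^\top\bigr).
\]
No factor can vanish, because $B_i$ has no real eigenvalue. The product is $1$ at $t=0$, so \eqref{eq:pos} holds by continuity. Theorems \ref{thm:entireODE} and \ref{thm:reduction} now give an entire solution, which is not affine since $\dot Z(0)\neq0$. \qed

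\section{Special Lagrangian graphs and proof of Theorem \ref{thm:SL}}\label{sec:SL}

Put $G=I+ZZ^\top$. With the variables in the order $(x,u,t)$,
\[
\Hess F=\begin{bmatrix}K&w\\w^\top&x^\top\ddot Zu\end{bmatrix},\qquad
K=\begin{bmatrix}0&Z\\Z^\top&0\end{bmatrix},\qquad
w=\begin{bmatrix}\dot Zu\\\dot Z^\top x\end{bmatrix}.
\]
Since $K^2=\diag(ZZ^\top,Z^\top Z)$ and $(I+K^2)^{-1}K$ is symmetric, we have
\[
(I+iK)^{-1}=(I+K^2)^{-1}(I-iK)=(I+K^2)^{-1}-i\begin{bmatrix}0&G^{-1}Z\\Z^\top G^{-1}&0\end{bmatrix}.
\]
Also $\det(I+iK)=\det G>0$. Taking the Schur complement of the block $I+iK$ gives
\begin{align*}
\det(I+i\Hess F)&=\det G\cdot\bigl(1+i\,x^\top\ddot Zu+w^\top(I+iK)^{-1}w\bigr)\\
&=\det G\cdot\bigl(1+w^\top(I+K^2)^{-1}w+i\,x^\top E(Z)u\bigr).
\end{align*}
The phase $\theta$ is a continuous argument of this number, whose real part is positive. If $\theta\equiv0$, then $x^\top E(Z)u\equiv0$, so $E(Z)=0$. Conversely, if $E(Z)=0$, then $\theta$ takes values in $2\pi\mathbb{Z}$ and is therefore constant. At $x=0$, $u=0$ we have $\Hess F=\diag(K,0)$, and $K$ is conjugate to $-K$ by $\diag(I,-I)$. Hence the constant is zero. \qed

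\end{document}
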